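# Sharp vanishing viscosity rates for conservation laws with discontinuous gradient-dependent flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar conservation law whose flux is $f(u)$ where $u_x>0$ and $g(u)$ where $u_x<0$. Amadori, Bressan and Shen proved, without a rate, that its two-parameter viscous regularization converges on the circle when $f,g\in C^2$ and $g-f\ge c_0>0$. We prove convergence on the circle and on the line for all locally Lipschitz $f\le g$, and characterize the limit by a Kruzhkov-type inequality. For $C^2$ fluxes $f\le g$ and BV data, we prove the error bounds $O(\varepsilon+\sqrt\delta)$ on the circle and $O(\sqrt\varepsilon+\sqrt\delta)$ locally on the line. Both orders are sharp, whatever the relative size of $\varepsilon$ and $\delta$.

## 1. Introduction and results

Let $X=\mathbb T=\mathbb R/\mathbb Z$ or $X=\mathbb R$. Consider
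$$u_t+\big[\bar\theta(u_x)f(u)+(1-\bar\theta(u_x))g(u)\big]_x=0,\qquad u(0)=\bar u, \tag{1}$$
where $\bar\theta(s)=1$ for $s>0$ and $\bar\theta(s)=0$ for $s<0$. For $\varepsilon,\delta\in(0,1]$, let $u^{\varepsilon,\delta}$ be the solution with datum $\bar u$ of
$$u_t+F_\varepsilon(u,u_x)_x=\delta u_{xx},\qquad F_\varepsilon(u,p)=\theta(p/\varepsilon)f(u)+(1-\theta(p/\varepsilon))g(u). \tag{2}$$
As in [1], $\theta$ is smooth and nondecreasing, $\theta(s)=1$ for $s\ge1$, and $\theta(-s)=1-\theta(s)$.

### Previous results

Amadori, Bressan and Shen [1, Theorem 1.1] assume
$$f,g\in C^2(\mathbb R),\qquad g-f\ge c_0>0. \tag{A}$$
They prove that on $\mathbb T$ the functions $u^{\varepsilon,\delta}$ converge to an $L^1$-contractive semigroup of weak solutions, which they construct by front tracking. They give no rate in $\varepsilon,\delta$. For the line, [1, §8] sketches a reduction to the periodic case, which we do not use.

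Bressan and Shen [2, Theorem 2.1] later characterized this semigroup, again on $\mathbb T$ and under (A). A Liu-admissible weak solution is a trajectory if the switching function is continuous in $x$, and if both it and the solution have uniformly bounded variation away from $t=0$. The papers [3, 4] concern the unstable case $f>g$.

Rates are known in two special cases. For $f=g$, Kuznetsov [6] proved the rate $\sqrt\delta$. For $f=-1$, $g=1$, equation (1) is the total variation flow, whose standard regularization estimate is $O(\sqrt\varepsilon)$ in $L^2$ [7]. I know of no earlier rate for the general problem (2).

### New results

Throughout we assume only that
$$f,g\ \text{are locally Lipschitz},\qquad f\le g. \tag{H}$$
The inequality $f\le g$ is exactly the condition for (2) to be parabolic for all $\varepsilon,\delta$. We set $\operatorname{sgn}0=0$.

**Definition.** A bounded function $u\in C([0,\infty);L^1_{loc}(X))\cap L^\infty(0,\infty;L^1(X))$ is an *entropy solution* if there is a measurable $J$ with $f(u)\le J\le g(u)$ a.e. such that, in distributions,
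$$\partial_t|u-k|+\partial_x\big[\operatorname{sgn}(u-k)(J-c)\big]\le0\qquad\text{for all }k\in\mathbb R,\ c\in[f(k),g(k)]. \tag{E}$$

For $f=g$ this is Kruzhkov's condition [5]. No BV regularity of $u$ or $J$ is required.

**Theorem 1 (convergence and characterization).** Assume (H), and let $X=\mathbb T$ or $\mathbb R$.

* **(a)** Every $\bar u\in L^1\cap L^\infty(X)$ is the datum of exactly one entropy solution $S_t\bar u$. The maps $S_t$ extend to a contraction semigroup on $L^1(X)$.
* **(b)** For every $\bar u\in L^1(X)$ and $T>0$, we have $u^{\varepsilon,\delta}\to S_t\bar u$ in $C([0,T];L^1_{loc}(X))$ as $\varepsilon,\delta\to0$.
* **(c)** If $\bar u$ is bounded, or if (A) holds, then $u=S_t\bar u$ is a weak solution of (1). That is, $u_t+[\Theta f(u)+(1-\Theta)g(u)]_x=0$ for a measurable $\Theta$ with values in $[0,1]$, equal a.e. to $1$ where $u_x$ exists and is positive, and to $0$ where it exists and is negative.
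* **(d)** Under (A), $S$ is the front tracking semigroup of [1].

**Theorem 2 (rates).** Assume (H). Let $\bar u\in L^1\cap BV(X)$, $V=\operatorname{TV}(\bar u)$, and $e(t)=u^{\varepsilon,\delta}(t)-S_t\bar u$.

**(a)** If $X=\mathbb T$ and $f',g'$ are $K$-Lipschitz on $\mathbb R$, then
$$\|e(t)\|_{L^1(\mathbb T)}\le\varepsilon\Big(\tfrac14+4\sqrt{KVt}+3KVt\Big)+2V\sqrt{\delta t/\pi}.$$

**(b)** If $X=\mathbb R$, $f',g'$ are $K$-Lipschitz on $\mathbb R$, and $\varepsilon Kt\le1$, then for every bounded interval $I$,
$$\|e(t)\|_{L^1(I)}\le\sqrt{8\varepsilon\|\bar u\|_{L^1}}\,\big(|I|+22KVt\big)+2V\sqrt{\delta t/\pi}.$$

**(c)** If $X=\mathbb T$ and $f,g$ are merely $\lambda$-Lipschitz, then
$$\|e(t)\|_{L^1(\mathbb T)}\le\sqrt{\varepsilon V\big(\tfrac18+\lambda t\big)}+2V\sqrt{\delta t/\pi}.$$

Multiplying $f$ and $g$ by a nonnegative cutoff equal to $1$ on $[-\|\bar u\|_\infty,\|\bar u\|_\infty]$ does not change the solutions. Hence (a) and (b) apply to all $C^2$ fluxes with $f\le g$ on $\mathbb R$, and (c) applies under (H) alone. No constant involves a lower bound for $g-f$.

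**Theorem 3 (sharpness).** Let $f=-1$, $g=1$ and $I=(-\frac12,\frac12)$. Let $\bar u=\mathbf 1_{(-1/4,1/4)}$, extended periodically if $X=\mathbb T$. Put $\mathcal E=\sup_{t\le1/16}\|e(t)\|_{L^1(I)}$. There is $c_*>0$, depending only on $\theta$, such that for all $\varepsilon,\delta\in(0,1]$,
$$\mathcal E\ge c_*(\varepsilon+\sqrt\delta)\quad\text{if }X=\mathbb T,\qquad \mathcal E\ge c_*(\sqrt\varepsilon+\sqrt\delta)\quad\text{if }X=\mathbb R.$$

Thus the orders in Theorem 2(a) and (b) cannot be improved, even under (A). I do not claim that the power of $\varepsilon$ in Theorem 2(c) is optimal.

### Method

Condition (E) compares $(u,J)$ with the stationary solutions $(k,c)$, in the spirit of adapted entropies [8]. Uniqueness follows by Kruzhkov's doubling of variables [5]. Related entropy theories for diffusions with bounded flux are developed in [9]. The estimate in $\delta$ is a form of Kuznetsov's argument.

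The main step is the estimate in $\varepsilon$. For two viscous solutions $u,v$, we apply a maximum principle in the variables $(t,k)$ to $\int(u-v-k)^+dx$. This adapts the mass comparison idea of symmetrization theory (see [10]) to the difference of two solutions. Theorem 2(c) uses a two-point maximum principle of the kind in [11].

We write
$$h=\tfrac12(f+g),\qquad a=\tfrac12(g-f)\ge0,\qquad \sigma_\varepsilon(p)=2\theta(p/\varepsilon)-1.$$
Then $F_\varepsilon(u,p)=h(u)-a(u)\sigma_\varepsilon(p)$. The function $\sigma_\varepsilon$ is odd and nondecreasing, and equals $\operatorname{sgn}p$ for $|p|\ge\varepsilon$. In particular,
$$p\,\sigma_\varepsilon(p)\ge|p|-\varepsilon. \tag{3}$$
We also put $\eta_n(s)=\sqrt{s^2+n^{-2}}$.

## 2. The viscous problem

The *smooth case* means that $f\le g$ are smooth and $\bar u$ is smooth and $L$-periodic. Integrals are then taken over one period. Classical theory for uniformly parabolic equations in divergence form [12, Ch. V] gives a unique global smooth periodic solution of (2). It conserves mass and satisfies $\min\bar u\le u\le\max\bar u$.

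**Lemma 1.** In the smooth case, (2) is $L^1$-contractive and does not increase total variation. For $\delta'\le\delta$,
$$\|u^{\varepsilon,\delta}(t)-u^{\varepsilon,\delta'}(t)\|_{L^1}\le2\operatorname{TV}(\bar u)\sqrt{\delta t/\pi}. \tag{4}$$

*Proof.* Let $u,v$ be solutions with parameters $(\varepsilon,\delta)$ and $(\varepsilon,\delta')$, and put $d(t,x,r)=u(t,x+r)-v(t,x)$. The difference of the two fluxes $F_\varepsilon$ has the form $Bd-Ad_x$, with $B$ bounded and $A\ge0$. Hence
$$d_t+\big(Bd-(A+\delta')d_x\big)_x=(\delta-\delta')d_{rr}.$$
Multiplying by $\eta_n'(d)$ and integrating gives
$$\partial_t\int\eta_n(d)\,dx\le\int d\,\eta_n''(d)Bd_x\,dx+(\delta-\delta')\,\partial_{rr}\int\eta_n(d)\,dx.$$
Since $s\eta_n''(s)\to0$ boundedly, $\Psi(t,r)=\int|d|\,dx$ satisfies $\Psi_t\le(\delta-\delta')\Psi_{rr}$ in distributions.

For $\delta=\delta'$ this gives contraction, and comparison with translates gives the variation bound. For equal data, $\Psi(0,r)\le|r|\operatorname{TV}(\bar u)$. Comparison with the heat equation at $r=0$ gives (4). ∎

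Now assume only (H), with bounded data. Regard all functions as defined on $\mathbb R$, and let a star indicate the weight $e^{-|x|}$. We use bounded weak solutions in $C([0,T];L^2_*)\cap L^2(0,T;H^1_*)$.

Let $d$ be the difference of two such solutions with the same $\varepsilon,\delta$, for flux pairs that differ by at most $\beta$ on the relevant range. The flux difference is $R-Ad_x$, with $|R|\le C|d|+\beta$ and $0\le A\le C$. Testing with $de^{-|x|}$ gives
$$\frac d{dt}\|d\|_{L^2_*}^2+\delta\|d_x\|_{L^2_*}^2\le C_{\varepsilon,\delta}\big(\|d\|_{L^2_*}^2+\beta^2\big). \tag{5}$$
This proves uniqueness.

For existence, mollify $f,g$ and $\bar u$. If $X=\mathbb R$, first restrict $\bar u\in L^1\cap L^\infty$ to $[-n,n]$, extend it by zero to $[-2n,2n]$, and then extend it periodically. These operations preserve $f\le g$. They do not increase the constants $K,\lambda$, or the $L^1$ norm, supremum norm and variation of the datum over a period.

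By (5), the smooth periodic solutions converge in $C([0,T];L^2_{loc})\cap L^2(0,T;H^1_{loc})$ to a solution $u^{\varepsilon,\delta}$. The maximum principle and Lemma 1 pass to this limit. For unbounded $\bar u\in L^1(X)$, we define $u^{\varepsilon,\delta}$ by continuous extension of the contraction semigroup.

## 3. Proof of Theorem 1

### Step 1. Viscous limits are entropy solutions

Let $\bar u\in L^1\cap L^\infty$. By contraction, the functions $u^{\varepsilon,\delta}(t)$ are bounded in $L^1$ and have a common $L^1$ modulus of continuity in $x$. They and their fluxes $F_\varepsilon$ are uniformly bounded. By (2), each fixed spatial mollification of them is therefore uniformly Lipschitz in $t$. Hence the family is precompact in $C([0,T];L^1_{loc})$.

Any sequence $\varepsilon,\delta\to0$ thus has a subsequence along which $u^{\varepsilon,\delta}\to u$ and $F_\varepsilon\rightharpoonup J$ weakly-$*$. Clearly $f(u)\le J\le g(u)$.

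Fix $k$, and write $c\in[f(k),g(k)]$ as $c=h(k)-\zeta a(k)$ with $|\zeta|\le1$. Put $\eta(s)=\eta_n(s-k)$ and $Q(s)=\int_k^s\eta''\,(h-\zeta a)$. For $v=u^{\varepsilon,\delta}$, the chain rule and (3) give
$$\eta(v)_t+\big(\eta'(v)F_\varepsilon-Q(v)\big)_x-\delta\eta(v)_{xx}
=\eta''(v)\big[a(v)v_x(\zeta-\sigma_\varepsilon(v_x))-\delta v_x^2\big]\le\varepsilon\,\eta''(v)a(v).$$
Passing to the limit with $n$ fixed yields $\eta(u)_t+(\eta'(u)J-Q(u))_x\le0$. As $n\to\infty$, we have $\eta'(s)\to\operatorname{sgn}(s-k)$ and $Q(s)\to c\operatorname{sgn}(s-k)$ boundedly. This proves (E).

### Step 2. Consequences of (E)

Let $(u,J)$ be any entropy solution. Taking $|k|$ large gives $u_t+J_x=0$. With $H=(1+\operatorname{sgn})/2$, it follows that
$$\partial_t(u-k)^++\partial_x[H(u-k)(J-c)]\le0,\qquad \partial_t(k-u)^++\partial_x[H(k-u)(c-J)]\le0. \tag{6}$$
By time continuity, these can be integrated between any two times, including $0$.

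Suppose $X=\mathbb R$. In the first inequality with $k>0$, and the second with $k<0$, the densities and fluxes belong to $L^\infty_tL^1_x$. So the test functions need not have compact support in $x$. Let $k\to0$ in each inequality and add. For $c_1,c_2\in[f(0),g(0)]$, and smooth $\varphi\ge0$ with $\varphi_x$ compactly supported in $[0,\tau]\times\mathbb R$, we obtain
$$\Big[\int|u|\varphi\,dx\Big]_0^\tau\le\int_0^\tau\!\!\int|u|\varphi_t+\big[\mathbf 1_{u>0}(J-c_1)-\mathbf 1_{u<0}(J-c_2)\big]\varphi_x\,dx\,dt. \tag{7}$$

Let $\lambda$ be a Lipschitz constant of $f,g$ on $[-\|u\|_\infty,\|u\|_\infty]$. The coefficient of $\varphi_x$ is at most $\lambda|u|$ for $(c_1,c_2)=(g(0),f(0))$. It is at least $-\lambda|u|$ for $(c_1,c_2)=(f(0),g(0))$. Use nondecreasing functions of $x-\lambda t$ in the first case, and nonincreasing functions of $x+\lambda t$ in the second. This gives
$$\int_{|x|>R+\lambda t}|u(t)|\,dx\le\int_{|x|>R}|u(0)|\,dx.$$
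Hence $u\in C([0,\infty);L^1(\mathbb R))$, and compact support is preserved.

### Step 3. Contraction

Let $(u,J)(t,x)$ and $(v,\tilde J)(s,y)$ be entropy solutions. Take nonnegative $\chi\in C_c^\infty(0,T)$ and $\psi\in C_c^\infty(X)$. Let $\rho_n$ be standard mollifiers, with $n$ large, and put $\Omega=\rho_n(t-s)\rho_n(x-y)$.

Apply (E) to $u$ with $(k,c)=(v,\tilde J)(s,y)$, and to $v$ with $(k,c)=(u,J)(t,x)$. Use the test function $\chi(t)\psi(y)\Omega$ in both. Integrating in the remaining variables and adding gives
$$\int\Big[|u-v|\,\chi'(t)\psi(y)+\operatorname{sgn}(u-v)(J-\tilde J)\,\chi(t)\psi'(y)\Big]\Omega\;dx\,dt\,dy\,ds\ge0. \tag{8}$$
On $\mathbb T$, take $\psi\equiv1$ and let $n\to\infty$. Then $\|u(t)-v(t)\|_{L^1}$ is nonincreasing.

On $\mathbb R$, first suppose that $v(0)$ has compact support. By Step 2 there is $R$ such that $v=0$ for $|y|>R$ and $s\le T$. Since $v_s+\tilde J_y=0$, we have $\tilde J=c_\pm(s)\in[f(0),g(0)]$ for $\pm y>R$. Choose a smooth partition of unity $1=\psi_-+\psi+\psi_+$, with $\psi$ compactly supported and $\psi_\pm$ supported in $\{\pm y>R\}$.

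Apply (7) with $c_1=c_2=c_\pm(s)$ and $\varphi=\chi(t)\rho_n(t-s)(\rho_n*\psi_\pm)(x)$, and integrate in $s$. The term containing $\rho_n'(t-s)$ vanishes, and what remains is (8) with $\psi_\pm$ in place of $\psi$. Adding the three inequalities gives (8) with $\psi\equiv1$. Contraction follows as before.

For general $v$, Step 1 provides an entropy solution $w$ whose datum is compactly supported and arbitrarily close to $v(0)$ in $L^1$. Then
$$\|u(t)-v(t)\|_{L^1}\le\|u(0)-w(0)\|_{L^1}+\|v(0)-w(0)\|_{L^1}.$$
This proves contraction in general, hence uniqueness and the semigroup property. Together with Step 1, it proves (a), and (b) for bounded data. Density and contraction give (b) for all $L^1$ data.

### Step 4. Identification of the flux

Let $(u,J)$ be an entropy solution. Almost every $(t_0,x_0)$ is a Lebesgue point of $J$ with respect to rectangles of size $r^2\times r$, with value $J_0\in[f(k),g(k)]$, where $k=u(t_0,x_0)$. Suppose that $u_x(t_0,x_0)=p>0$ at such a point. Set
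$$u_r(\tau,\xi)=\frac{u(t_0+r^2\tau,x_0+r\xi)-k}{r},\qquad J_r(\tau,\xi)=J(t_0+r^2\tau,x_0+r\xi).$$
As $r\to0$, we have $u_r(0,\xi)\to p\xi$ locally uniformly and $J_r\to J_0$ in $L^1_{loc}$. Since $\partial_\tau u_r+\partial_\xi J_r=0$, also $u_r(\tau,\cdot)\to p\xi$ in distributions for each $\tau>0$.

Inequalities (E) and (6) at level $k+rb$ become the same inequalities for $(u_r,J_r)$ at level $b$, with $c\in[f(k+rb),g(k+rb)]$. Their fluxes are bounded uniformly in $r$.

Test the second inequality in (6), with $b=p/4$, against a cutoff supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$. For small $r$ the initial term vanishes, so $\int_1^2(b-u_r(\tau))^+d\xi\le C\tau$. Together with the symmetric argument, this gives
$$|\{\xi\in[1,2]:u_r(\tau,\xi)\le0\}|+|\{\xi\in[-2,-1]:u_r(\tau,\xi)\ge0\}|\le C_p\tau.$$

Take $0\le\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Then $\int\operatorname{sgn}(u_r)\psi'\,d\xi\le-2+C\tau$. This is at most $-1$ for $\tau\le\tau_1$, with $\tau_1>0$ independent of $r$. Now (E) with $b=0$ and $c=f(k)$ gives
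$$\int|u_r(\tau_1)|\psi\,d\xi-\int|u_r(0)|\psi\,d\xi\le-\tau_1\big(J_0-f(k)\big)+o(1).$$
The left side has nonnegative lower limit, by lower semicontinuity under distributional convergence. Hence $J_0=f(k)$. Symmetrically, $p<0$ implies $J_0=g(k)$.

Set $\Theta=(g(u)-J)/(g(u)-f(u))$ where $f(u)<g(u)$. Elsewhere $\Theta$ does not affect the flux and may be chosen as required. This proves (c) for bounded data.

To complete (c), it suffices to show that under (A), $S_t\bar u$ is bounded for $t>0$. First let $\bar u$ be bounded, and let $k>\|\bar u\|_{L^1}$. The first inequality in (6), with both choices $c=h(k)\pm a(k)$, gives the inequality of measures
$$\partial_t(u-k)^++\partial_x[H(u-k)(J-h(k))]\le-a(k)\,|\partial_xH(u-k)|.$$
As long as $\int(u-k)^+dx>0$, the function $H(u-k)$ has spatial variation at least $2$. Since $2a\ge c_0$, we get $S_t\bar u\le k$ whenever $c_0t>\int(\bar u-k)^+dx$. The lower bound is symmetric. Both bounds pass to $L^1$ data by truncation.

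### Step 5. Front tracking

Let $u_\nu$ be a front tracking solution from [1, §2], with polygonal fluxes $f_\nu,g_\nu$. The proof of [1, Proposition 2.1] provides a flux $J_\nu\in[f_\nu(u_\nu),g_\nu(u_\nu)]$ with $\partial_tu_\nu+\partial_xJ_\nu=0$. It equals $f_\nu(u_\nu)$ on both sides of each upward front, and $g_\nu(u_\nu)$ on both sides of each downward front. Each front is entropy admissible for the corresponding flux.

Between fronts, $u_\nu$ depends only on $t$, so (E) holds with equality. At an upward front, (E) with $c=f_\nu(k)$ is Kruzhkov's inequality. Increasing $c$ adds the term $-(c-f_\nu(k))\,\partial_x\operatorname{sgn}(u_\nu-k)\le0$. Downward fronts are symmetric. Thus $u_\nu$ satisfies (E) for $f_\nu,g_\nu$.

For piecewise constant data, let $u_\nu\to u$ in $L^1$, and $J_\nu\rightharpoonup J$ along a subsequence. Then (E) passes to the limit whenever $\{u=k\}$ is a null set, which excludes only countably many $k$. Averaging the limits from the left and right gives (E) for the remaining $k$. Uniqueness and density prove (d). ∎

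## 4. Proof of Theorem 2

Until §4.5 we work in the smooth case. Let $u,v$ solve (2) with the same datum and the same $\delta$, and with parameters $\varepsilon_1,\varepsilon_2\in(0,\varepsilon]$. Put
$$d=u-v,\qquad z=\sigma_{\varepsilon_1}(u_x),\qquad w=\sigma_{\varepsilon_2}(v_x).$$
Then $\int d\,dx=0$ and
$$d_t=\big[h(v)-h(u)+a(u)z-a(v)w+\delta d_x\big]_x. \tag{9}$$
We shall use the implication
$$|d_x|\ge\varepsilon\quad\Longrightarrow\quad(z-w)\,d_x\ge0. \tag{10}$$
To check it, suppose $u_x-v_x\ge\varepsilon$. If $v_x\ge0$, then $z=1$. If $u_x\le0$, then $w=-1$. Otherwise $z\ge0\ge w$. The case $d_x\le-\varepsilon$ is symmetric.

### 4.1. Two lemmas

In §§4.1–4.3 we assume $|f''|,|g''|\le K$. Equivalently, $|h''|+|a''|\le K$.

**Lemma 2.** The function $D(t)=\int\big(a(u)z_x^2+a(v)w_x^2\big)dx$ satisfies
$$\int_0^TD\,dt\le2V(1+\varepsilon KT).$$

*Proof.* Write $\sigma=\sigma_{\varepsilon_1}$ and $p=u_x$. Define
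$$j(p)=\int_0^p\sigma(s)\,ds,\qquad m_0(p)=\int_0^ps\,\sigma'(s)\,ds,\qquad m_1(p)=\int_0^ps\,\sigma(s)\sigma'(s)\,ds.$$
Then $0\le j(p)\le|p|$. Also $|m_0|,|m_1|\le\varepsilon$, because $\sigma'$ is supported in $[-\varepsilon,\varepsilon]$.

We have $\frac d{dt}\int j(p)\,dx=-\int z_xu_t\,dx$, where
$$u_t=a(u)z_x+a'(u)pz-h'(u)p+\delta p_x.$$
Since $z_xp_x\ge0$,
$$\begin{aligned}
\frac d{dt}\int j(p)\,dx+\int a(u)z_x^2\,dx&\le\int\big[h'(u)\,m_0(p)_x-a'(u)\,m_1(p)_x\big]dx\\
&=\int\big[a''(u)m_1(p)-h''(u)m_0(p)\big]p\,dx\le\varepsilon KV.
\end{aligned}$$
Integrate in time and add the same estimate for $v$. ∎

Define
$$\Phi(t,k)=\int(d(t,x)-k)^+\,dx.$$
The next lemma says that an upper bound on the curvature of $\Phi$ in $k$ forces $d$ to cross the level $k$ steeply, so that (10) applies.

**Lemma 3.** Suppose that, at some $(t,k)$ with $t>0$,
$$\Phi(t,k+s)+\Phi(t,k-s)-2\Phi(t,k)\le s^2/\varepsilon\qquad\text{for all small }s>0. \tag{11}$$
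Let $E=\{x:d(t,x)>k\}$ and $\mu=|E|$. Then both partial derivatives of $\Phi$ exist at $(t,k)$, and
$$\Phi_k=-\mu,\qquad \Phi_t\le|k|\Big(3KV+2\sqrt{K\mu D(t)}\Big).$$

*Proof.* The left side of (11) equals $\int(s-|d-k|)^+dx$. Suppose that $d(t,x_0)=k$ and $|d_x(t,x_0)|<q<\varepsilon$. Then $|d-k|\le q|x-x_0|$ near $x_0$. For small $s$ the integral is at least $s^2/q$, contradicting (11).

Thus $|d_x|\ge\varepsilon$ at every point of the level set $\{d(t,\cdot)=k\}$, which is therefore finite. Dominated convergence gives $\Phi_k=-\mu$ and $\Phi_t=\int_Ed_t\,dx$. The outer normal of $E$ is $\mathbf n=-\operatorname{sgn}d_x$, so (9) gives
$$\Phi_t=\sum_{\partial E}\mathbf n\,\big[h(v)-h(u)+a(u)z-a(v)w+\delta d_x\big].$$

Put $b_k(s)=(a(s)-a(s-k))^+$. On $\partial E$ we have $u=v+k$, and hence
$$a(u)z-a(v)w=\min\{a(u),a(v)\}\,(z-w)+b_k(u)z-b_{-k}(v)w.$$
On $\partial E$ we also have $\mathbf n\,d_x\le0$ and, by (10), $\mathbf n(z-w)\le0$. Therefore
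$$\Phi_t\le\sum_{\partial E}\mathbf n\,G=\int_EG_x\,dx,\qquad G=h(v)-h(v+k)+b_k(u)z-b_{-k}(v)w. \tag{12}$$

The functions $h(\cdot)-h(\cdot+k)$ and $b_{\pm k}$ are $K|k|$-Lipschitz. To bound $b_{\pm k}$ itself, note that
$$0\le a(s+y)\le a(s)+a'(s)y+\tfrac K2y^2\qquad\text{for all }y.$$
This gives Glaeser's inequality $(a')^2\le2Ka$, so $\sqrt a$ is $\sqrt{K/2}$-Lipschitz. Consequently
$$b_{\pm k}(s)\le2\sqrt{a(s)}\,\Big(\sqrt{a(s)}-\sqrt{a(s\mp k)}\Big)^+\le|k|\sqrt{2Ka(s)}.$$
It follows that, almost everywhere,
$$|G_x|\le K|k|\big(|u_x|+2|v_x|\big)+|k|\sqrt{2K}\Big(\sqrt{a(u)}\,|z_x|+\sqrt{a(v)}\,|w_x|\Big).$$
By Cauchy–Schwarz, the integral over $E$ of the last parenthesis is at most $\sqrt{2\mu D}$. Inserting this in (12) proves the lemma. ∎

### 4.2. The circle

Let $L=1$ and $\kappa=\varepsilon/2$. Define
$$\phi(k)=\frac1\varepsilon\int_{-\kappa}^{\kappa}(y-k)^+dy,\qquad \ell(t)=\kappa\int_0^t\big(3KV+2\sqrt{KD}\big)\,ds.$$
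Then $0\le\phi''\le1/\varepsilon$, $\phi(k)\ge(-k)^+$ with equality for $|k|\ge\kappa$, and $\phi(0)=\varepsilon/8$.

For $\gamma>0$ put $Z=\Phi-\phi-\ell-\gamma t$. We have $Z(0,\cdot)\le0$. Since $\Phi$ has slopes in $[-1,0]$ as a function of $k$, $Z$ is nondecreasing in $k$ for $k\le-\kappa$ and nonincreasing for $k\ge\kappa$.

If $Z$ were positive somewhere on $[0,T]\times\mathbb R$, it would therefore attain its maximum at a point with $t>0$ and $|k|\le\kappa$. There (11) holds and $\Phi_t\ge\ell'+\gamma$. But Lemma 3, with $\mu\le1$, gives $\Phi_t\le\ell'$. This contradiction shows $Z\le0$, and letting $\gamma\to0$ gives $\Phi\le\phi+\ell$.

Since $d$ has mean zero, $\|d(T)\|_{L^1}=2\Phi(T,0)\le\varepsilon/4+2\ell(T)$. If $\varepsilon KT\le1$, Lemma 2 gives $\int_0^TD\le4V$, so
$$\|d(T)\|_{L^1}\le\varepsilon\Big(\tfrac14+4\sqrt{KVT}+3KVT\Big). \tag{13}$$
If $\varepsilon KT>1$, then (13) follows from $\|d\|_{L^1}\le\operatorname{osc}d\le V$.

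### 4.3. An estimate independent of the period

Let $L$ be arbitrary and $\varepsilon KT\le1$. Let $m>0$ be an upper bound for $\|\bar u\|_{L^1}$. Now set
$$\kappa=\sqrt{2\varepsilon m},\qquad \phi(t,k)=\frac{\big[(\kappa(1+t/T)-k)^+\big]^2}{2\varepsilon},\qquad \ell(t)=\kappa\int_0^t(6KV+4KTD)\,ds.$$
Consider $Z=\Phi-\phi-\ell-\gamma t$ on $[0,T]\times[0,\infty)$. It is nonpositive at $t=0$. It is nonpositive at $k=0$, because
$$\Phi(t,0)=\tfrac12\|d(t)\|_{L^1}\le m\le\phi(t,0).$$
It is nonincreasing in $k$ for $k\ge2\kappa$.

A positive maximum would therefore be attained with $t>0$ and $0<k\le2\kappa$. At that point (11) holds. By Lemma 3, $\mu=-\Phi_k=-\phi_k$, and so $\phi_t=\kappa\mu/T$. Thus
$$\frac{\kappa\mu}T+\ell'+\gamma\le\Phi_t\le6\kappa KV+4\kappa\sqrt{K\mu D}\le6\kappa KV+\frac{\kappa\mu}T+4\kappa KTD=\frac{\kappa\mu}T+\ell',$$
which is impossible.

Hence $\Phi(T,2\kappa)\le\ell(T)\le22\kappa KVT$. The same holds with $u,v$ exchanged. Since $|d|\le2\kappa+(d-2\kappa)^++(-d-2\kappa)^+$, every interval $I$ with $|I|\le L$ satisfies
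$$\|d(T)\|_{L^1(I)}\le\sqrt{8\varepsilon m}\,\big(|I|+22KVT\big). \tag{14}$$

### 4.4. An estimate using only the Lipschitz constant

Let $L=1$ and $|f'|,|g'|\le\lambda$. For $0\le y-x\le1$ and $0\le t\le T$, put
$$Z(t,x,y)=\int_x^yd(t,\xi)\,d\xi-\frac\varepsilon2(y-x)(1-y+x)-(\varepsilon\lambda+\gamma)t.$$
A positive maximum must have $t>0$ and $0<y-x<1$. The first- and second-order conditions there give
$$d(t,x)=d(t,y)\in[-\tfrac\varepsilon2,\tfrac\varepsilon2],\qquad d_x(t,x)\ge\varepsilon,\qquad d_x(t,y)\le-\varepsilon.$$
The bracket in (9) equals
$$F_{\varepsilon_1}(v,u_x)-F_{\varepsilon_1}(u,u_x)+a(v)(z-w)+\delta d_x.$$
At each endpoint, the first difference has modulus at most $\lambda\varepsilon/2$. By (10), the remaining terms are nonnegative at $x$ and nonpositive at $y$. Thus $Z_t\le-\gamma$, a contradiction.

A periodic primitive $W$ of $d(T)$ therefore satisfies $\operatorname{osc}W\le\varepsilon(\frac18+\lambda T)$. Normalize it so that $\|W\|_\infty=\frac12\operatorname{osc}W$. Since $\operatorname{TV}(d)\le2V$,
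$$\|d(T)\|_{L^1}^2\le\int d^2\,dx=-\int Wd_x\,dx\le\varepsilon V\big(\tfrac18+\lambda T\big). \tag{15}$$

### 4.5. Conclusion

By the approximation in Section 2, estimates (13)–(15) hold under the respective hypotheses of Theorem 2. For $\varepsilon'\le\varepsilon$ and $\delta'\le\delta$, write
$$u^{\varepsilon,\delta}-u^{\varepsilon',\delta'}=\big(u^{\varepsilon,\delta}-u^{\varepsilon',\delta}\big)+\big(u^{\varepsilon',\delta}-u^{\varepsilon',\delta'}\big).$$
Bound the first term by (13), (14) or (15), and the second by (4). Then let $\varepsilon',\delta'\to0$, using Theorem 1(b). ∎

**Corollary (arbitrary $L^1$ data).** Let $f,g$ be as in Theorem 2(a), and let $\bar u\in L^1(\mathbb T)$. Put $\omega(r)=\sup_{|y|\le r}\|\bar u(\cdot+y)-\bar u\|_{L^1}$. Then
$$\|u^{\varepsilon,\delta}(t)-S_t\bar u\|_{L^1}\le3\varepsilon+7\,\omega\big(\varepsilon Kt+\sqrt{\delta t}\big).$$

*Proof.* Let $t>0$ and $r=\varepsilon Kt+\sqrt{\delta t}$. The bound in Theorem 2(a) is at most $3\varepsilon+5Vr$. Apply it to $\bar u_r=r^{-1}\int_0^r\bar u(\cdot+y)\,dy$, which satisfies $\operatorname{TV}(\bar u_r)\le\omega(r)/r$ and $\|\bar u_r-\bar u\|_{L^1}\le\omega(r)$. Contraction of both semigroups completes the proof. ∎

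## 5. Proof of Theorem 3

Let $T=1/16$. Constants denoted by $C$ depend only on $\theta$.

**The exact solution.** For $t\le T$, the solution $U=S_t\bar u$ equals $1-4t$ on $|x|<\frac14$. Elsewhere it equals $4t$ on the circle and $0$ on the line.

To verify this, take $J=4x$ on $|x|\le\frac14$. On the circle take $J=2-4x$ on $[\frac14,\frac34]$. On the line take $J=\operatorname{sgn}x$ for $|x|\ge\frac14$. Then $U_t+J_x=0$, with $J=-1$ at the upward jump and $J=1$ at the downward jump. So (E) holds, and the uniqueness proof applies on $[0,T]$.

The jump height $\Delta(t)$ is at least $\frac12$. In both cases, direct computation gives
$$\tfrac12\int_IU(T)^2dx+\int_0^T2\Delta\,dt=\tfrac12\int_I\bar u^2dx. \tag{16}$$

**The viscous solution.** The function $u=u^{\varepsilon,\delta}$ satisfies $0\le u\le1$ and
$$u_t=q_x,\qquad q=\sigma_\varepsilon(u_x)+\delta u_x,\qquad |q|\le C|u_x|/\varepsilon.$$
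It is even. It is nonincreasing on $[0,\frac12]$ on the circle, and on $[0,\infty)$ on the line. For smooth periodic approximations with even mollifiers, these facts follow from uniqueness and the maximum principle for $u_x$ on a half period. They pass to the limit.

By monotonicity, point values of $u$ can be compared with averages over adjacent intervals. This gives, for $t\le T$,
$$u(t,\tfrac1{12})-u(t,\tfrac16)\le12\,\mathcal E, \tag{17}$$
$$u(t,\tfrac14-r)-u(t,\tfrac14+r)\ge\Delta(t)-\mathcal E/r\qquad(0<r\le\tfrac14), \tag{18}$$
and, on the line,
$$u(t,x)\le4\mathcal E\qquad(|x|\ge\tfrac12). \tag{19}$$
For compactly supported Lipschitz $\psi$, the equation gives
$$\int(\bar u-u(T))\psi\,dx=\int_0^T\!\!\int q\,\psi'\,dx\,dt. \tag{20}$$

**The lower bound $\varepsilon$.** Let $\psi$ equal $1$ for $|x|\le\frac1{12}$, vanish for $|x|\ge\frac16$, and be affine in between. Since $\int\psi=\frac14$, the left side of (20) is at least $T-\mathcal E$. By (17), the right side is at most $C\mathcal E/\varepsilon$. Hence, on both domains,
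$$\varepsilon\le C\mathcal E. \tag{21}$$

**The lower bound $\sqrt\varepsilon$ on the line.** Take $\psi=(1-\sqrt\varepsilon\,|x|)^+$. By (19), the left side of (20) is at least $T-5\mathcal E/\sqrt\varepsilon$. We have $\int_I|q|\le1+2\delta\le3$. By (19) and monotonicity, $\int_{\mathbb R\setminus I}|q|\le C\mathcal E/\varepsilon$. Thus
$$T(1-3\sqrt\varepsilon)\le C\mathcal E/\sqrt\varepsilon.$$
This gives $\sqrt\varepsilon\le C\mathcal E$ for $\varepsilon\le1/36$. For larger $\varepsilon$ the same bound follows from (21).

**The lower bound $\sqrt\delta$.** The $L^2$ energy identity for the smooth periodic approximations, together with (3), gives in the limit
$$\tfrac12\int_Iu(T)^2dx+\int_0^T\!\!\int_I\big(|u_x|-\varepsilon+\delta u_x^2\big)\,dx\,dt\le\tfrac12\int_I\bar u^2dx.$$
By (18) with $r=\frac14$, we have $\int_I|u_x|\ge2\Delta-8\mathcal E$. Subtracting (16) and using (21) yields
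$$\delta\int_0^T\!\!\int_Iu_x^2\,dx\,dt\le C(\mathcal E+\varepsilon)\le C\mathcal E. \tag{22}$$

Suppose $\mathcal E\le1/16$, and take $r=4\mathcal E$ in (18). Then $u(t)$ drops by at least $\frac14$ over an interval of length $8\mathcal E$. By Cauchy–Schwarz, $\int_Iu_x^2\,dx\ge1/(128\,\mathcal E)$ for a.e. $t\le T$. Inserting this in (22) gives $\delta\le C\mathcal E^2$. If $\mathcal E>1/16$, this inequality is immediate.

The three lower bounds together prove Theorem 3. ∎
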